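\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Imin}{\mathcal{I}^{\min}}
\newcommand{\Imax}{\mathcal{I}^{\max}}
\newcommand{\Jmin}{J^{\min}}
\newcommand{\Jmax}{J^{\max}}
\newcommand{\Cyc}{\mathcal{B}}
\newcommand{\FP}{\mathrm{FP}}

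\begin{document}

\title{Finiteness and Dimension of Relative Torelli Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Putman introduced two relative versions of the Torelli group: partial Torelli groups and Torelli groups of partitioned surfaces. We show that a partial Torelli group of genus $g\geq 2$ is of type $\FP_{2g-3}$ only when it has finite index in the mapping class group. We also compute the cohomological dimension of the Torelli group of every partitioned surface, closing the gap between the bounds of Baik--Shin--Tranchida, and of every multicurve stabilizer in the Torelli group.
\end{abstract}

\section{Introduction}

Let $\Sigma_g^n$ be the compact oriented surface of genus $g$ with $n$ boundary components, and let $\Mod(\Sigma_g^n)$ be its mapping class group. We omit $n$ when it is zero. For $n\leq 1$, the Torelli group $\I(\Sigma_g^n)$ consists of the mapping classes which act trivially on $H_1(\Sigma_g^n;\Z)$.

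For $g\geq 2$, Bestvina, Bux, and Margalit \cite{BBM} proved that $\I(\Sigma_g)$ has cohomological dimension $3g-5$ and that its top homology group is not finitely generated. Gaifullin \cite{GaiInf} extended the second statement to every degree $k$ with $2g-3\leq k\leq 3g-5$. More recently, he showed that $H_k(\I(\Sigma_g);\Z)$ is finitely generated for $k\leq g-2$ \cite{GaiFin} and for $(g,k)=(3,2)$ \cite{GaiThree}. Less is known about the relative versions of the Torelli group, in which one either fixes only part of the homology or allows several boundary components. In this paper we answer one basic question about each version.

\paragraph{Partial Torelli groups.} Let $\mu$ be a homomorphism from $H_1(\Sigma_g^1;\Z)$ to an abelian group. Following Putman \cite{Partial}, the \emph{partial Torelli group} of $\mu$ is
\begin{equation*}
\I(\Sigma_g^1,\mu)=\{f\in\Mod(\Sigma_g^1)\mid \mu\circ f_*=\mu\}.
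\end{equation*}
These groups interpolate between the Torelli group and the whole mapping class group. The stabilizer of a single homology class is an example, and so is the group acting trivially on the homology of the first $d$ handles. In \cite{Ershov}, Ershov proves that some analogous subgroups of $\Aut(F_n)$ are finitely presented, and raises the corresponding question for surfaces.

Recall that a group $G$ is of \emph{type $\FP_k$} over a ring $R$ if the trivial $RG$-module $R$ has a free resolution which is finitely generated in degrees at most $k$. Mapping class groups are of type $\FP_\infty$, and it is natural to ask whether this survives when one fixes only a small part of the homology. Gaifullin's theorem does not answer this, since the failure of a finiteness property need not pass to larger groups. Our first main theorem, proved in Section \ref{finitenesssection}, says that fixing one class is already too much.

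\begin{maintheorem}[Failure of finiteness]\label{finiteness}
Fix $g\geq 2$ and $n\geq 0$, and let $G$ be a subgroup of $\Mod(\Sigma_g^n)$ such that:
\begin{enumerate}[(a)]
\item $G$ fixes a nonzero element of $H_1(\Sigma_g;\Z)$, where $\Sigma_g$ is obtained by capping off each boundary component with a disk.
\item $G$ contains a nontrivial power of the Dehn twist $T_\delta$ whenever $\delta$ is the boundary of a subsurface $\Sigma_h^1\subset\Sigma_g^n$ with $0<h<g$.
\end{enumerate}
Then $G$ is not of type $\FP_{2g-3}$ over any nonzero commutative ring.
\end{maintheorem}

\begin{corollary}\label{partialcor}
For $g\geq 2$, the group $\I(\Sigma_g^1,\mu)$ is of type $\FP_{2g-3}$ if and only if $\mu$ has finite image. In that case it has finite index in $\Mod(\Sigma_g^1)$ and is of type $\FP_\infty$.
\end{corollary}

\begin{remark}
For $g=2$, the corollary can also be deduced from Mess's free basis for $\I(\Sigma_2)$ \cite{Mess}. For $g\geq 3$, we do not determine whether these groups are of type $\FP_{2g-4}$. In particular, Theorem \ref{finiteness} decides finite presentability only in genus two.
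\end{remark}

\paragraph{Partitioned surfaces.} The second relative version appears when one cuts a closed surface into pieces. It was introduced by Putman in \cite{CutPaste}.

\begin{definition}
Let $\Sigma=\Sigma_g^n$, and let $P$ be a partition of the set of boundary components of $\Sigma$.
\begin{enumerate}[(a)]
\item A \emph{capping} of $(\Sigma,P)$ is an embedding of $\Sigma$ in a closed surface $S$ such that the boundaries of the components of $S\setminus\Sigma$ are exactly the blocks of $P$.
\item The group $\I(\Sigma,P)$ consists of the elements of $\Mod(\Sigma)$ whose extension by the identity lies in $\I(S)$.
\end{enumerate}
\end{definition}

Putman showed that $\I(\Sigma,P)$ is independent of the capping. Let $s_1$ and $s_2$ be the numbers of blocks of $P$ of size one and two. Baik, Shin, and Tranchida \cite{BST} proved that
\begin{equation}\label{bstbounds}
3g-4+3|P|-s_1\;\leq\;\cd\I(\Sigma_g^n,P)\;\leq\;3g-4+n+s_1+s_2.
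\end{equation}
The two bounds agree only when every block has at most three elements, and the gap between them is unbounded. For instance, with a single block of size $n\geq 3$ they read $3g-1$ and $3g-4+n$. We show that the upper bound is always attained.

\begin{maintheorem}[Dimension Theorem]\label{dimension}
Suppose that $n\geq 1$ and $2g+n\geq 3$. For every partition $P$, we have
\begin{equation*}
\cd\I(\Sigma_g^n,P)=
\begin{cases}
3g-4+n+s_1+s_2 & \text{if } g\geq 1,\\
n-3+s_1+s_2 & \text{if } g=0.
\end{cases}
\end{equation*}
The rational homology in this degree is nonzero, and it is infinite-dimensional if $g\geq 2$.
\end{maintheorem}

The lower bound in (\ref{bstbounds}) comes from Poincar\'e duality subgroups. We will instead work directly with the top homology. Our starting point is Bianchi's theorem \cite{Bianchi} on the commutator subgroup of the pure braid group, which is in essence the case of Theorem \ref{dimension} with $g=0$ and a single block.

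\paragraph{Stabilizers of multicurves.} The same argument applies to disconnected surfaces. For a multicurve $M$ in $\Sigma_g$, let $p(M)$ be the number of components of $\Sigma_g\setminus M$ of positive genus. Let $h(M)$ be the number of distinct nonzero homology classes, taken up to sign, of the curves in $M$.

\begin{maintheorem}\label{stabilizer}
Let $g\geq 2$, and let $M$ be a nonempty multicurve in $\Sigma_g$. The stabilizer of $M$ in $\I(\Sigma_g)$ has cohomological dimension
\begin{equation*}
3g-3-p(M)-h(M).
\end{equation*}
Its rational homology in this degree is nonzero, and it is infinite-dimensional if some component of $\Sigma_g\setminus M$ has genus at least two.
\end{maintheorem}

The upper bound here is the estimate that Bestvina, Bux, and Margalit \cite[Section 6]{BBM} use to compute $\cd\I(\Sigma_g)$. Theorem \ref{stabilizer} says that it is sharp for every multicurve.

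\paragraph{Lower degrees.} Finally, we combine Theorem \ref{dimension} with Putman's Birman exact sequence to reach all of the degrees which are gained by adding boundary components.

\begin{maintheorem}\label{lowerdegrees}
Let $g\geq 2$ and $n\geq 1$. Then $H_k(\I(\Sigma_g^n,P);\Q)$ is infinite-dimensional for all $k$ with $3g-2\leq k\leq\cd\I(\Sigma_g^n,P)$.
\end{maintheorem}

\paragraph{Outline.} Section \ref{prelimsection} collects the results we quote and some elementary facts about the action on homology. We prove Theorem \ref{finiteness} in Section \ref{finitenesssection}. In Section \ref{topsection}, we construct top-dimensional homology classes for a general family of groups. We use them in Section \ref{dimensionsection} to prove Theorems \ref{dimension} and \ref{stabilizer}, and we prove Theorem \ref{lowerdegrees} in Section \ref{lowersection}.

\paragraph{Conventions.} Mapping classes fix the boundary pointwise. We write $\Sigma_{g,n}$ for the surface of genus $g$ with $n$ punctures, and $\PMod(\Sigma_{g,n})$ for its pure mapping class group. A multicurve is a set of disjoint, pairwise nonisotopic, essential simple closed curves, considered up to isotopy. Unless we say otherwise, surfaces have homology with coefficients in $\Z$ and groups have homology with coefficients in $\Q$. For background, see \cite{primer} and \cite{Brown}.

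\section{Preliminaries}\label{prelimsection}

\paragraph{Top homology.} Suppose that $1\to K\to\Gamma\to Q\to 1$ is exact, with $\cd K\leq e$ and $\cd Q\leq q$. Then $\cd\Gamma\leq q+e$, and the Hochschild--Serre spectral sequence gives a natural isomorphism
\begin{equation}\label{corner}
H_{q+e}(\Gamma;V)\cong H_q(Q;H_e(K;V))
\end{equation}
for every $\Gamma$-module $V$. Also, since $H_{q+1}(Q;-)=0$, the functor $H_q(Q;-)$ takes injections to injections. We will use both facts repeatedly.

We need two nonvanishing theorems. The first is the one from \cite{BBM} mentioned in the introduction.

\begin{theorem}[Bestvina--Bux--Margalit]\label{bbm}
For $g\geq 2$, we have $\cd\I(\Sigma_g)=3g-5$, and $H_{3g-5}(\I(\Sigma_g);\Z)$ is not finitely generated.
\end{theorem}

Top-dimensional integral homology is free abelian, so $H_{3g-5}(\I(\Sigma_g);\Q)$ is infinite-dimensional. Let $\I(\Sigma_{g,1})$ be the Torelli group of the once-punctured surface. It is trivial for $g=1$. For $g\geq 2$, it is an extension of $\I(\Sigma_g)$ by $\pi_1(\Sigma_g)$. Applying (\ref{corner}) gives the following.

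\begin{corollary}\label{punctured}
For $g\geq 1$, we have $\cd\I(\Sigma_{g,1})=3g-3$ and $H_{3g-3}(\I(\Sigma_{g,1}))\neq 0$. This homology group is infinite-dimensional if $g\geq 2$.
\end{corollary}

The second theorem, from \cite{Bianchi}, concerns the pure braid group $PB_n$.

\begin{theorem}[Bianchi]\label{bianchi}
For $n\geq 3$, the group $H_{n-2}([PB_n,PB_n];\Z)$ contains a free abelian group of infinite rank.
\end{theorem}

For $m\geq 3$, write $\Pi_m=\PMod(\Sigma_{0,m})$. This is an iterated extension of $m-3$ free groups. Moreover, $PB_{m-1}\cong\Z\times\Pi_m$, where $\Z$ is generated by the full twist. It follows that $\Pi_m$ has free abelianization and that
\begin{equation}\label{planartop}
H_{m-3}([\Pi_m,\Pi_m])\neq 0 .
\end{equation}
For $m=3$ this holds because $\Pi_3$ is trivial.

\paragraph{The complex of cycles.} Let $g\geq 2$, and let $x\in H_1(\Sigma_g)$ be primitive. An oriented multicurve is \emph{reduced} if no nonempty subset of it is the oriented boundary of a subsurface. In particular, its curves are nonseparating. The \emph{complex of cycles} $\Cyc_x$ consists of the formal sums $\sum k_ic_i$ representing $x$ in which the $c_i$ form a reduced oriented multicurve and the \emph{weights} $k_i$ are positive real numbers. The following is proved in \cite{BBM}; see also \cite{HatcherMargalit}.

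\begin{theorem}[Bestvina--Bux--Margalit]\label{cycles}
The space $\Cyc_x$ is a contractible cell complex whose closed cells are compact polytopes. An open cell consists of the points with a given support $M$, and its dimension is one less than the number of components of $\Sigma_g\setminus M$. The stabilizer of $x$ in $\Mod(\Sigma_g)$ acts cellularly on $\Cyc_x$.
\end{theorem}

\paragraph{Variation.} Let $\Sigma=\Sigma_g^n$ with $n\geq 1$. The \emph{variation} of $f\in\Mod(\Sigma)$ is the homomorphism
\begin{equation*}
\var_f:H_1(\Sigma,\partial\Sigma)\to H_1(\Sigma),\qquad [c]\mapsto[f(c)-c].
\end{equation*}
It satisfies
\begin{equation}\label{cocycle}
\var_{ff'}=\var_f+f_*\circ\var_{f'}.
\end{equation}
If $\Sigma$ is a subsurface of $S$, then the variation of the extension of $f$ to $S$ factors through $\var_f$. When $S$ is closed, the same is true of the endomorphism $f_*-1$ of $H_1(S)$.

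Let $L\subset H_1(\Sigma)$ be the span of the boundary classes. This is the radical of the intersection form, and $H_1(\Sigma)/L=H_1(\Sigma_g)$. Define two normal subgroups of $\Mod(\Sigma)$ by
\begin{align*}
\Imin(\Sigma)&=\{f\mid\var_f=0\},\\
\Imax(\Sigma)&=\{f\mid f\text{ acts trivially on }H_1(\Sigma)/L\}.
\end{align*}

\begin{lemma}\label{sandwich}
\begin{enumerate}[(a)]
\item For any embedding of $\Sigma$ in a closed surface $S$, the preimage of $\I(S)$ in $\Mod(\Sigma)$ lies between $\Imin(\Sigma)$ and $\Imax(\Sigma)$.
\item The group $\Imin(\Sigma)$ contains the image of $\I(X)$ for every subsurface $X\subset\Sigma$ with one boundary component. It contains the image of $[\Mod(X),\Mod(X)]$ for every subsurface $X\subset\Sigma$ of genus zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inclusion in (a) holds because $f_*-1$ factors through $\var_f$. For the second, the map $H_1(\Sigma)\to H_1(S)$ preserves intersection numbers, so its kernel lies in $L$. Thus $H_1(\Sigma)/L$ is a quotient of a submodule of $H_1(S)$.

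For (b), it is enough to check that the variation vanishes on $X$. If $X$ has one boundary component, then $H_1(X)=H_1(X,\partial X)$ and $\var_f=f_*-1$. If $X$ has genus zero, then $\Mod(X)$ acts trivially on $H_1(X)$. By (\ref{cocycle}), the variation is then a homomorphism to an abelian group.
\end{proof}

Now assume that $2g+n\geq 3$. Capping the boundary components $b_1,\ldots,b_n$ with punctured disks gives a central extension
\begin{equation*}
1\to\Z^n\to\Mod(\Sigma)\to\PMod(\Sigma_{g,n})\to 1
\end{equation*}
whose kernel is generated by the twists $T_{b_i}$. Let $\Jmin(\Sigma)$ and $\Jmax(\Sigma)$ be the images of $\Imin(\Sigma)$ and $\Imax(\Sigma)$ in $\PMod(\Sigma_{g,n})$. Recall that a group is \emph{poly-$\Z$} if it has a finite subnormal series with infinite cyclic quotients. This property passes to subgroups and to finite products.

\begin{lemma}\label{polyz}
The group $\Jmax(\Sigma)/\Jmin(\Sigma)$ is poly-$\Z$.
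\end{lemma}

\begin{proof}
This group is the quotient of $\Imax(\Sigma)$ by $\Imin(\Sigma)\cdot\Z^n$. By (\ref{cocycle}), reducing the variation modulo $L$ defines a homomorphism
\begin{equation*}
\Imax(\Sigma)\to\Hom(H_1(\Sigma,\partial\Sigma),H_1(\Sigma)/L).
\end{equation*}
Its kernel $E$ contains $\Imin(\Sigma)\cdot\Z^n$. Every mapping class fixes $L$ pointwise, so the variation itself is a homomorphism
\begin{equation*}
E\to\Hom(H_1(\Sigma,\partial\Sigma),L)\cong H_1(\Sigma)\otimes L
\end{equation*}
with kernel $\Imin(\Sigma)$. It sends $T_{b_i}$ to $\pm[b_i]\otimes[b_i]$.

We claim that these $n$ tensors span a direct summand. The classes $[b_1],\ldots,[b_{n-1}]$ form a basis for $L$ which extends to a basis for $H_1(\Sigma)$, and $[b_n]$ is minus their sum. So the first $n-1$ tensors belong to the product basis. The last one is zero if $n=1$, equals the first if $n=2$, and has coefficient $1$ on $[b_1]\otimes[b_2]$ if $n\geq 3$. This proves the claim. Therefore both $\Imax(\Sigma)/E$ and $E/(\Imin(\Sigma)\cdot\Z^n)$ are finitely generated free abelian groups.
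\end{proof}

\section{Failure of finiteness}\label{finitenesssection}

In this section we prove Theorem \ref{finiteness}. We fix a nonzero commutative ring $R$, and throughout the section all group homology and equivariant homology has coefficients in $R$.

The first lemma says that if $G$ is of type $\FP_d$, then one cocompact subcomplex carries the $d$-dimensional homology of \emph{all} subgroups of $G$ at once. It is a variant of the easy direction of Brown's criterion \cite{BrownFin}. Using it to constrain the subgroups of $G$ is in the spirit of Kropholler's bound on the orders of finite subgroups \cite{Kropholler}.

\begin{lemma}\label{cocompact}
Let $G$ be a group of type $\FP_d$ over $R$ which acts cellularly on a contractible cell complex $X$. There is a $G$-invariant subcomplex $Y\subset X$ with finitely many orbits of cells such that $H_d^A(Y)\to H_d(A)$ is surjective for every subgroup $A\subset G$.
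\end{lemma}

\begin{proof}
Let $F$ be a free resolution of $R$ over $RG$ which is finitely generated in degrees at most $d$. The complex $F\otimes_R C_*(X;R)$ is also a resolution of $R$, so there is an augmentation-preserving $G$-chain map
\begin{equation*}
\psi:F\to F\otimes_R C_*(X;R).
\end{equation*}
Its composition with the projection to $F$ is $G$-homotopic to the identity. The images of the finitely many generators of degree at most $d$ involve only finitely many cells of $X$. Let $Y$ be the $G$-orbit of a finite subcomplex containing these cells. In degrees at most $d$, the map $\psi$ takes values in $F\otimes_R C_*(Y;R)$.

Now let $A\subset G$, and let $z$ be a $d$-cycle in the complex of coinvariants $F_A$. Then $\psi(z)$ is a cycle in $(F\otimes_R C_*(Y;R))_A$. It defines a class in $H_d^A(Y)$ which maps to $[z]\in H_d(A)$.
\end{proof}

We will apply this to free abelian groups of separating twists. Let $\delta_1,\ldots,\delta_{2g-3}$ be a multicurve of separating curves in $\Sigma_g$, and let $m\geq 1$. Set
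\begin{equation*}
A=\langle T_{\delta_1}^m,\ldots,T_{\delta_{2g-3}}^m\rangle\cong\Z^{2g-3}.
\end{equation*}
This group acts on $\Cyc_x$ for every primitive $x$. The dimension count in the next proof is a special case of the one that Bestvina, Bux, and Margalit \cite{BBM} use for the Johnson kernel.

\begin{lemma}\label{forced}
Suppose that $A$ fixes a vertex $v$ of $\Cyc_x$. If $Y\subset\Cyc_x$ is an $A$-invariant subcomplex which does not contain $v$, then $H_{2g-3}^A(Y)=0$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a cell of $\Cyc_x$ with support $M$. A multitwist preserves $M$ only if every curve appearing in it with nonzero exponent has geometric intersection number zero with $M$ (see \cite[Lemma 4.2]{Ivanov}). So the stabilizer $A_\sigma$ is generated by the $T_{\delta_i}^m$ for which $\delta_i$ can be isotoped off $M$. In particular, it fixes $\sigma$ pointwise.

The curves of $M$ are nonseparating, so these $\delta_i$ together with $M$ form a multicurve. Each $\delta_i$ separates $\Sigma_g$, so adding it increases the number of complementary components by one. By Theorem \ref{cycles}, the resulting multicurve has $\dim\sigma+1+\rank A_\sigma$ complementary components. Each of them has negative Euler characteristic, so there are at most $2g-2$. Hence
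\begin{equation}\label{count}
\dim\sigma+\rank A_\sigma\leq 2g-3.
\end{equation}

Let $Y'=Y\sqcup\{v\}$. There is a spectral sequence
\begin{equation*}
E^1_{p,q}=\bigoplus_\sigma H_q(A_\sigma)\Longrightarrow H^A_{p+q}(\Cyc_x,Y'),
\end{equation*}
where $\sigma$ runs over representatives for the orbits of $p$-cells outside $Y'$ \cite[Chapter VII]{Brown}. By (\ref{count}), we have $H^A_{2g-2}(\Cyc_x,Y')=0$. Since $\Cyc_x$ is contractible, it follows that the map
\begin{equation*}
H^A_{2g-3}(Y)\oplus H^A_{2g-3}(\{v\})=H^A_{2g-3}(Y')\to H^A_{2g-3}(\Cyc_x)=H_{2g-3}(A)
\end{equation*}
is injective. The second summand maps isomorphically onto the target, so the first summand is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finiteness}]
Let $x\in H_1(\Sigma_g)$ be a nonzero class fixed by $G$. We may assume that it is primitive. Then $G$ acts on $\Cyc_x$ through its image in $\Mod(\Sigma_g)$. Suppose that $G$ is of type $\FP_{2g-3}$ over $R$, and let $Y\subset\Cyc_x$ be the subcomplex given by Lemma \ref{cocompact}. The action preserves weights, so there is an integer $N$ which bounds the weights of all vertices of $Y$.

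Choose separating curves $\delta_1,\ldots,\delta_{2g-3}$ which cut $\Sigma_g$ into $g$ one-holed tori and $g-2$ pairs of pants. Choose oriented nonseparating curves $a_1$ and $a_2$ in two different tori. The class $(N+1)[a_1]+[a_2]$ is primitive, and $\Mod(\Sigma_g)$ acts transitively on primitive classes. After applying a mapping class to all of these curves, we may therefore assume that this class is $x$. The complement of $a_1\cup a_2$ is connected, so
\begin{equation*}
v=(N+1)a_1+a_2
\end{equation*}
is a vertex of $\Cyc_x$. It does not lie in $Y$.

Isotope the $\delta_i$ off a single disk containing all of the capping disks. They then become disjoint curves in $\Sigma_g^n$, each bounding a subsurface $\Sigma_h^1$ with $0<h<g$. By hypothesis (b), there is some $m\geq 1$ such that $G$ contains all of the $T_{\delta_i}^m$. The group $A\cong\Z^{2g-3}$ that they generate injects into $\Mod(\Sigma_g)$, preserves $Y$, and fixes $v$. Lemma \ref{forced} gives $H^A_{2g-3}(Y)=0$. On the other hand, by the choice of $Y$, this group surjects onto $H_{2g-3}(A)\cong R$. This is a contradiction.
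\end{proof}

\begin{proof}[Proof of Corollary \ref{partialcor}]
If $\mu$ has finite image, then its orbit under $\Mod(\Sigma_g^1)$ is finite. So $\I(\Sigma_g^1,\mu)$ has finite index in a group of type $\FP_\infty$. Otherwise, the image of $\mu$ surjects onto $\Z$. Then $\I(\Sigma_g^1,\mu)$ fixes a nonzero element of $H^1(\Sigma_g;\Z)\cong H_1(\Sigma_g;\Z)$. It also contains $\I(\Sigma_g^1)$, so Theorem \ref{finiteness} applies.
\end{proof}

\section{Top-dimensional classes}\label{topsection}

We now return to rational coefficients. For a surface $\Sigma=\Sigma_g^n$ with $n\geq 1$ and $2g+n\geq 3$, define
\begin{equation*}
d(\Sigma)=\begin{cases}3g-4+n&\text{if }g\geq 1,\\ n-3&\text{if }g=0.\end{cases}
\end{equation*}
Theorems \ref{dimension} and \ref{stabilizer} will both follow from the next result.

\begin{theorem}\label{general}
Let $X_1,\ldots,X_r$ be compact connected surfaces with nonempty boundary and negative Euler characteristic, and let $d=\sum d(X_i)$. Let $G$ be any group with
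\begin{equation*}
\prod_{i=1}^r\Jmin(X_i)\subset G\subset\prod_{i=1}^r\Jmax(X_i).
\end{equation*}
Then $\cd G=d$ and $H_d(G)\neq 0$. If some $X_i$ has genus at least two, then $H_d(G)$ is infinite-dimensional.
\end{theorem}

As in the proof of Theorem \ref{bbm} in \cite{BBM}, we will find a nonzero invariant vector in the top homology of the kernel of a Birman exact sequence. We first construct it for the smallest group, and then move it to the larger ones.

\paragraph{Passing to larger groups.} A top-dimensional class may die in a larger group. The following lemma shows how to replace it with one that survives.

\begin{lemma}\label{ascent}
Let $\Gamma$ be a group with $\cd\Gamma\leq e$, and let $N$ be a normal subgroup with $\Gamma/N\cong\Z$. Let $\Lambda$ be a group acting on $\Gamma$ by automorphisms which preserve $N$ and induce the identity on $\Gamma/N$. If $H_e(N)$ has a nonzero $\Lambda$-invariant vector, then so does $H_e(\Gamma)$.
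\end{lemma}

\begin{proof}
Let $t$ generate $\Gamma/N$, and put $V=H_e(N)$. Computing with a projective resolution of length $e$ over $\Q\Gamma$, we see that $V$ is a submodule of a projective module over the principal ideal domain $\Q[t^{\pm1}]$. So $V$ is free. Since $\Lambda$ acts trivially on $\Gamma/N$, its action on $V$ is $\Q[t^{\pm1}]$-linear.

Let $z\in V$ be a nonzero invariant vector. Because $V$ is free, we can write $z=(t-1)^kz'$ with $z'\notin(t-1)V$. Because $V$ is torsion-free, $z'$ is also invariant. By the Wang sequence, the inclusion $N\subset\Gamma$ induces an injection $V/(t-1)V\to H_e(\Gamma)$. The image of $z'$ is the desired vector.
\end{proof}

\paragraph{The Birman kernel.} Let $\Sigma=\Sigma_g^n$ be as above. We will use an exact sequence
\begin{equation}\label{birman}
1\to B\to\Jmax(\Sigma)\to Q\to 1,
\end{equation}
an integer $e$, and a subgroup $\Lambda\subset\Jmin(\Sigma)$, defined as follows.
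\begin{itemize}
\item If $g=0$, then $B=\Jmax(\Sigma)=\Pi_n$ and $e=n-3$. The groups $Q$ and $\Lambda$ are trivial.
\item If $g\geq 1$, let $p_1,\ldots,p_n\in\Sigma_g$ be the punctures. The map to $Q=\I(\Sigma_{g,1})$ forgets $p_2,\ldots,p_n$. Its kernel $B$ is the pure braid group of these points in $\Sigma_g\setminus\{p_1\}$, and $e=n-1$. Choose a disk $D\subset\Sigma_g$ whose interior contains all of the capping disks, and let $X\cong\Sigma_g^1$ be the closure of its complement. Then $\Lambda$ is the image of $\I(X)$, which lies in $\Jmin(\Sigma)$ by Lemma \ref{sandwich}.
\end{itemize}
In both cases, $B$ is an iterated extension of $e$ free groups, so $\cd B\leq e$. Also, $\Lambda$ surjects onto $Q$, and $\cd Q+e=d(\Sigma)$ by Corollary \ref{punctured}.

\begin{proposition}\label{invariant}
Let $N=B\cap\Jmin(\Sigma)$. Then $H_e(N)$ has a nonzero vector which is invariant under conjugation by $\Lambda$.
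\end{proposition}

\begin{proof}
First suppose that $g=0$. By Lemma \ref{sandwich}, the group $N$ contains $[\Pi_n,\Pi_n]$. The quotient is a subgroup of the abelianization of $\Pi_n$, so it is free abelian of finite rank. The result now follows from (\ref{planartop}) by repeated use of Lemma \ref{ascent}. If $g\geq 1$ and $n=1$, then $e=0$ and there is nothing to prove. So assume that $g\geq 1$ and $n\geq 2$.

Let $B'\subset B$ be the subgroup supported in $D$. Then
\begin{equation*}
B'\cong PB_n\cong\langle T_{\partial D}\rangle\times\Pi_{n+1}.
\end{equation*}
Put $N'=B'\cap N$. By Lemma \ref{sandwich}, the group $N'$ contains $\langle T_{\partial D}\rangle\times[\Pi_{n+1},\Pi_{n+1}]$, and the quotient is again free abelian of finite rank. By (\ref{planartop}), the K\"unneth formula, and Lemma \ref{ascent}, we have $H_{n-1}(N')\neq 0$. The group $\Lambda$ commutes with $N'$, so it fixes the image of $H_{n-1}(N')$ in $H_{n-1}(N)$. It therefore suffices to show that this map is injective.

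Let $V=\Q[B/N]$. As a $B'$-module, $V$ has $\Q[B'/N']$ as a direct summand. By Shapiro's lemma, it is enough to show that
\begin{equation}\label{goal}
H_{n-1}(B';V)\to H_{n-1}(B;V)
\end{equation}
is injective.

For $1\leq j\leq n$, let $K_j\subset B$ and $K_j'\subset B'$ be the kernels of the maps which forget $p_{j+1},\ldots,p_n$. Thus $K_1=B$, $K_1'=B'$, and $K_n=K_n'=1$. For $j<n$, we have
\begin{align*}
K_j/K_{j+1}&=F_j:=\pi_1(\Sigma_g\setminus\{p_1,\ldots,p_j\},p_{j+1}),\\
K_j'/K_{j+1}'&=F_j':=\pi_1(D\setminus\{p_1,\ldots,p_j\},p_{j+1}).
\end{align*}
Set $V_j=H_{n-j}(K_j;V)$ and $V_j'=H_{n-j}(K_j';V)$. We will show by downward induction on $j$ that $V_j'\to V_j$ is injective. The case $j=n$ is trivial, and the case $j=1$ is (\ref{goal}).

Let $j<n$. By (\ref{corner}), the map $V_j'\to V_j$ is the composition
\begin{equation*}
H_1(F_j';V_{j+1}')\to H_1(F_j';V_{j+1})\to H_1(F_j;V_{j+1}).
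\end{equation*}
The first map is injective by induction, since $F_j'$ is free. By the exact sequence of the pair of punctured surfaces, excision, and Poincar\'e--Lefschetz duality, the kernel of the second map is a quotient of
\begin{equation*}
H_2(X,\partial X;V_{j+1})\cong H^0(X;V_{j+1})=(V_{j+1})^{\pi_1(X)}.
\end{equation*}
We must show that this space of invariants is zero.

Let $\eta:B\to H_1(\Sigma_g)$ send a braid to the homology class of the loop traced out by $p_{j+1}$. This homomorphism vanishes on $K_{j+1}$. We claim that it also vanishes on $N$. Let $c$ be an arc in $\Sigma$ from $b_1$ to $b_{j+1}$, and let $f\in\Mod(\Sigma)$ be any lift of a braid $\beta\in B$. An isotopy of $\Sigma_g$ which realizes $\beta$ and fixes $p_1$ sweeps out a homology between $f(c)-c$ and the loop traced out by $p_{j+1}$, up to sign. Hence $\eta(\beta)$ is the image of $\pm\var_f([c])$ in $H_1(\Sigma)/L$. If $\beta\in N$, then we may choose $f$ with $\var_f=0$, which proves the claim.

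It follows that $\eta$ defines a grading of $V=\Q[B/N]$ by $H_1(\Sigma_g)$ which is preserved by $K_{j+1}$. So $V_{j+1}$ is also a direct sum of pieces indexed by $H_1(\Sigma_g)$, and an element $\alpha\in F_j$ shifts the grading by $[\alpha]$. Since $g\geq 1$, there is some $\alpha\in\pi_1(X)$ with $[\alpha]\neq 0$. A vector has only finitely many nonzero graded components, so this $\alpha$ fixes no nonzero vector. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\Jmin$, $\Jmax$, $B$, $Q$, $\Lambda$, and $N$ now denote the products of the corresponding groups for $X_1,\ldots,X_r$. Let $e$ be the sum of the corresponding integers, and let $q=d-e$. By Corollary \ref{punctured} and the K\"unneth formula, we have $\cd Q=q$ and $H_q(Q)\neq 0$. Moreover, $H_q(Q)$ is infinite-dimensional if some $X_i$ has genus at least two. Since $G$ contains $\Lambda$, the product of the sequences (\ref{birman}) restricts to an exact sequence
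\begin{equation*}
1\to G\cap B\to G\to Q\to 1.
\end{equation*}
In particular, $\cd G\leq q+e=d$.

By Proposition \ref{invariant} and the K\"unneth formula, $H_e(N)$ has a nonzero $\Lambda$-invariant vector. The group $(G\cap B)/N$ embeds in $\Jmax/\Jmin$, so it is poly-$\Z$ by Lemma \ref{polyz}. Choose a subnormal series
\begin{equation*}
N=N_0\subset N_1\subset\cdots\subset N_k=G\cap B
\end{equation*}
with infinite cyclic quotients. Both $\Jmin$ and $B$ are normal in $\Jmax$, so $[\Lambda,B]\subset\Jmin\cap B=N$. Therefore $\Lambda$ normalizes each $N_i$ and acts trivially on each $N_{i+1}/N_i$. Applying Lemma \ref{ascent} at each step, we obtain a nonzero $\Lambda$-invariant vector in $H_e(G\cap B)$.

As $\Lambda$ surjects onto $Q$, this vector spans a trivial $Q$-submodule. Using (\ref{corner}), we get an injection
\begin{equation*}
H_q(Q)\hookrightarrow H_q(Q;H_e(G\cap B))\cong H_d(G).
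\end{equation*}
All of the remaining assertions follow.
\end{proof}

\section{Computing the dimension}\label{dimensionsection}

It remains to account for the twists about boundary curves. Suppose that $G$ and $d$ are as in Theorem \ref{general}, and that $\widetilde{G}$ is a central extension of $G$ by $\Z^s$. Then $\cd\widetilde{G}\leq d+s$, and (\ref{corner}) gives
\begin{equation}\label{central}
H_{d+s}(\widetilde{G})\cong H_d(G)\neq 0.
\end{equation}
So $\cd\widetilde{G}=d+s$. In each of the two theorems, we only need to identify $G$ and $s$.

\begin{proof}[Proof of Theorem \ref{dimension}]
Let $\Sigma=\Sigma_g^n$, and let $G$ be the image of $\I(\Sigma,P)$ in $\PMod(\Sigma_{g,n})$. By Lemma \ref{sandwich}, it lies between $\Jmin(\Sigma)$ and $\Jmax(\Sigma)$. By Theorem \ref{general} and (\ref{central}), it suffices to show that the boundary multitwists in $\I(\Sigma,P)$ form a group of rank $s_1+s_2$. This computation appears in \cite{BST}, and we repeat it for completeness.

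Let $\Sigma\subset S$ be a capping. The multitwist $\prod T_{b_i}^{k_i}$ acts trivially on $H_1(S)$ if and only if
\begin{equation*}
\sum k_i\,[b_i]\otimes[b_i]=0\quad\text{in }H_1(S)\otimes H_1(S).
\end{equation*}
The relations among the $[b_i]$ in $H_1(S)$ are generated by the sums over the blocks of $P$, so this equation splits into one equation for each block. For a block of size one, the tensor is zero. For a block of size two, the two tensors are equal and nonzero. For a larger block, the tensors are linearly independent, as in the proof of Lemma \ref{polyz}. So the solutions form a group of rank $s_1+s_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stabilizer}]
Let $\I_M$ be the stabilizer of $M$ in $\I(\Sigma_g)$, and let $X_1,\ldots,X_r$ be the surfaces obtained by cutting along $M$. Write $X_i=\Sigma_{g_i}^{n_i}$. By a theorem of Ivanov \cite[Theorem 1.2]{Ivanov}, each element of $\I_M$ preserves every curve of $M$ with its orientation, and preserves every $X_i$. So we have a homomorphism
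\begin{equation*}
\I_M\to\prod_{i=1}^r\PMod(\Sigma_{g_i,n_i}).
\end{equation*}
Its kernel is central, and consists of the multitwists about $M$ which lie in $\I(\Sigma_g)$. Vautaw \cite{Vautaw} showed that this group is generated by the twists $T_c$ with $c\in M$ separating and the maps $T_cT_{c'}^{-1}$ with $c,c'\in M$ homologous up to sign. Its rank is therefore $|M|-h(M)$.

Let $G$ be the image. By Lemma \ref{sandwich}, it contains $\prod\Jmin(X_i)$. It is contained in $\prod\Jmax(X_i)$ because, as in the proof of that lemma, each $H_1(\Sigma_{g_i})$ is a quotient of the image of $H_1(X_i)$ in $H_1(\Sigma_g)$. So Theorem \ref{general} applies to $G$. Extending $M$ to a pants decomposition shows that $\sum(3g_i-3+n_i)=3g-3-|M|$, and so
\begin{equation*}
\sum_{i=1}^r d(X_i)=3g-3-|M|-p(M).
\end{equation*}
Adding $|M|-h(M)$ and applying (\ref{central}) finishes the proof.
\end{proof}

\section{Lower degrees}\label{lowersection}

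We will use the following part of Putman's Birman exact sequence \cite[Theorem 1.2]{CutPaste}.

\begin{theorem}[Putman]\label{putmanbirman}
Let $g\geq 2$ and $n\geq 1$, and let $b$ be a boundary component of $\Sigma=\Sigma_g^n$. Let $\Sigma'$ be obtained by gluing a disk to $b$, and let $P'$ be obtained from $P$ by deleting $b$. Then $\Mod(\Sigma)\to\Mod(\Sigma')$ restricts to a surjection $\I(\Sigma,P)\to\I(\Sigma',P')$. If $\{b\}$ is a block of $P$, then its kernel is the fundamental group of the unit tangent bundle of $\Sigma'$, with $T_b$ corresponding to the fiber.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{lowerdegrees}]
We induct on $n$. If $n=1$, then the only degree in question is $3g-2$, and Theorem \ref{dimension} applies. Now suppose that $n\geq 2$. Choose a boundary component $b$, and write $\I=\I(\Sigma,P)$ and $\I'=\I(\Sigma',P')$. Let $c=\cd\I$ and $c'=\cd\I'$.

We first show that $\I\to\I'$ splits. Choose a second boundary component $b'$, taking it from the block of $b$ unless that block is $\{b\}$. Remove from $\Sigma$ a pair of pants containing $b$ and $b'$. What remains is a copy of $\Sigma'$, whose new boundary component plays the role of $b'$. Every capping of $(\Sigma,P)$ is then a capping of $(\Sigma',P')$. So extension by the identity maps $\I'$ into $\I$, and this is the required section.

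By induction, $H_k(\I)$ is therefore infinite-dimensional for $3g-2\leq k\leq c'$. By Theorem \ref{dimension}, the same holds for $k=c$. The formula in that theorem shows that $c-c'\leq 1$ unless $\{b\}$ is a block of $P$, in which case $c-c'=2$. So it only remains to treat $k=c'+1$ in this last case.

Let $K$ be the kernel of $\I\to\I'$. Since $\Sigma'$ has nonempty boundary, we have $K\cong\pi_1(\Sigma')\times\langle T_b\rangle$. The twist $T_b$ is central in $\I$, so the section gives a homomorphism $\langle T_b\rangle\times\I'\to\I$ of extensions of $\I'$. On the terms $E^2_{c',1}$ of the Hochschild--Serre spectral sequences, it induces the map
\begin{equation*}
H_{c'}(\I';H_1(\langle T_b\rangle))\to H_{c'}(\I';H_1(K)).
\end{equation*}
This map is injective, because $H_1(\langle T_b\rangle)\to H_1(K)$ is injective and $\cd\I'=c'$. Its source is infinite-dimensional by Theorem \ref{dimension}. The spectral sequence of the product degenerates, so the image consists of permanent cycles. No differential can hit them, since the columns to the right of $c'$ vanish. Therefore $H_{c'+1}(\I)$ is infinite-dimensional, as desired.
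\end{proof}

\end{document}
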